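\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hu}{{\rm Hu}}
\newcommand{\Hdeg}{{\rm Hdeg}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ff}{\mathsf{f}}

\title{\textbf{The Hurwitz Form in Every Characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Sturmfels showed that the Hurwitz form of a complex variety of degree $p$ and sectional genus $g$, regular in codimension one, has degree $2p+2g-2$. We determine this degree for arbitrary singularities in arbitrary characteristic, and we do the same for all higher associated hypersurfaces. The formula has exactly one family of exceptions, in characteristic two. We apply it to the reduction of Hurwitz forms modulo primes.
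\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $\ell\ge0$ and an irreducible variety $X\subset\PP^n$ of dimension $d\ge1$ and degree $p\ge2$. A general linear space $L$ of codimension $d$ meets $X$ in $p$ distinct points. Let $\cH_X$ be the closure, in the Grassmannian, of the set of those $L$ that meet $X$ non-transversally at a smooth point. Its reduced equation is the \emph{Hurwitz form} $\Hu_X$, whose degree in Pl\"ucker coordinates is denoted $\Hdeg(X)$. Sturmfels \cite[Theorem 1.1]{Stu} proved that $\Hdeg(X)=2p+2g-2$ if $k=\mathbb{C}$ and $X$ is regular in codimension $1$. His locus also includes the spaces that meet the singular locus, but under his hypothesis these contribute no further hypersurface.

We remove both assumptions. In positive characteristic the usual count gives only a multiple of $\Hdeg(X)$. Biduality fails, the point of tangency can depend inseparably on $L$, and a general $L\in\cH_X$ can be tangent at many points. The problem is to find this multiple.

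Let $g$ be the geometric genus of a general curve section $C$ of $X$. Let $\kappa$ be the number of cusps of $C$, where a branch with local parameter $t$ and affine coordinates $x_j(t)$ counts $\min_j{\rm ord}_t\,x_j'(t)$ times. Let $\eps\ge2$ be the order of contact of $X$ with a general tangent line at a general point, and put
\[ q=1\ \text{ if $\eps=2$ and $\ell\ne2$},\qquad q=\eps\ \text{ otherwise}. \]
Write the dimension of the dual variety $X^*$ as $n-d-1+m$, so that $1\le m\le d$. The \emph{contact scheme} $F_H$ of a hyperplane $H$ is the singular scheme of $X_\reg\cap H$. For general $H\in X^*$ it has pure dimension $d-m$, and we let $s$ be the degree of its reduced closure. Finally, we call $X$ a \emph{null hypersurface} if $\ell=2$ and $X$ is a hypersurface in its linear span, with irreducible equation
\begin{equation}\label{eq:null}
QA^2+B^2,\qquad Q=x_0x_1+x_2x_3+\cdots+x_{2a-2}x_{2a-1},\quad a\ge2,
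\end{equation}
for suitable coordinates and forms $A,B$. We shall see that these varieties have $m\ge2$.

\begin{theorem}\label{thm:main}
The variety $\cH_X$ is an irreducible hypersurface.
\begin{enumerate}
\item[\rm(a)] If $m\ge2$ and $X$ is not a null hypersurface, then $\Hdeg(X)=(2p+2g-2-\kappa)/q$.
\item[\rm(b)] If $m=1$, then $\Hu_X$ is the Chow form of $X^*$, and $\Hdeg(X)=(2p+2g-2-\kappa)/(qs)$.
\item[\rm(c)] If $X$ is a null hypersurface, then $\Hdeg(X)=1$.
\end{enumerate}
If $X$ is regular in codimension $1$, then
\[ \Hdeg(X)\,=\,(2p+2g-2)/q, \]
except possibly when $X$ is a smooth curve of genus at most $1$ or a cone over such a curve.
\end{theorem}

Parts (a)--(c) are the case $i=1$ of a result on the \emph{higher associated varieties} $\cZ_i$ of \cite[Section 3.2.E]{GKZ}. For $0\le i\le d$, the variety $\cZ_i$ is the closure of the set of linear spaces $L$ of codimension $d+1-i$ with $\dim(L\cap T_x)\ge i$ for some $x\in L\cap X_\reg$. Here $T_x$ is the embedded tangent space. Thus $\cZ_0$ is the Chow hypersurface, $\cZ_1=\cH_X$ and $\cZ_d=X^*$.

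Let $\mu_i$ be the $i$th polar degree of $X$. We show in Lemma~\ref{lem:type} that a general linear space of codimension $d-m$ cuts the general contact scheme in $s$ copies of
\begin{equation}\label{eq:type}
{\rm Spec}\ k[t_1,\ldots,t_m]/\langle t_1^{\eps_1},\ldots,t_m^{\eps_m}\rangle,\qquad 1\le\eps_1\le\cdots\le\eps_m .
\end{equation}
Each $\eps_j$ is $1$ or a power of $\ell$. Let $r$ be the number of $j$ with $\eps_j=1$. We call the index $i$ \emph{special} if $\ell=2$, $i$ is odd and $i<r$.

\begin{theorem}\label{thm:higher}
The variety $\cZ_i$ is irreducible, and it is a hypersurface if and only if $i\le m$. If $i<m$ is not special, then
\[ \deg\cZ_i\,=\,\frac{\mu_i}{\eps_1\eps_2\cdots\eps_i}. \]
The last hypersurface $\cZ_m$ is the Chow hypersurface of $X^*$, of degree $\mu_m/(s\,\eps_1\cdots\eps_m)$. If $i$ is special then $\deg\cZ_i=\mu_i/2$, unless $X$ is a null hypersurface, in which case $\deg\cZ_i=1$.
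\end{theorem}

Over $\mathbb{C}$ we have $s=\eps_j=1$, and these statements are known. Kohn \cite[Theorem 9]{Koh} proved $\deg\cZ_i=\mu_i$, and polar degrees of singular varieties were computed by Piene \cite{Pie}. Multigraded versions and degenerations, also over $\mathbb{C}$, are treated in \cite{PSS} and \cite{BB}.

Duality in positive characteristic goes back to Wallace \cite{Wal}. Hefez and Kleiman \cite{HK} identified the inseparable degree of the conormal map with a multiplicity of contact, which for curves is $q$. They also found the factor $2$ that arises from alternating Hessians when $\ell=2$. For curves, Theorem~\ref{thm:main} follows from their work and that of Kaji \cite{Kaj}. In higher dimension the closest result is due to Fukasawa and Kaji \cite{FK}, who determined when the Segre product $X\times\PP^{d-i}$ is reflexive. By the Cayley trick, this decides whether $\deg\cZ_i=\mu_i$. We compute the degree in all remaining cases. The new points are that a general $L\in\cZ_i$ with $i<m$ is tangent at only one point, apart from the family \eqref{eq:null}, and that one sequence $(\eps_j)$ governs all $i$ at once.

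Section 2 contains examples and the local invariants. In Section 3 we recover the tangent hyperplane from the conormal line of $\cZ_i$. Section 4 classifies the exceptions in characteristic two and proves Theorem~\ref{thm:higher}. Section 5 completes the proof of Theorem~\ref{thm:main} and factors the integer Hurwitz form modulo primes.

\section{Basics}

The first three examples illustrate the three cases of Theorem~\ref{thm:main}.

\begin{example}[Fermat hypersurfaces]\label{ex:fermat}
Let $q>1$ be a power of $\ell$, let $n\ge3$, and put $\langle u,v\rangle=\sum u_j^qv_j$. The hypersurface $\langle x,x\rangle=0$ is smooth, with $\eps=q$ and $2p+2g-2=q(q+1)$. So $\Hdeg(X)=q+1$. The line spanned by $u,v$ is tangent at $u$ when $\langle u,u\rangle=\langle u,v\rangle=0$, and then its Gram determinant vanishes. By the Cauchy--Binet formula, $\Hu_X=\sum_{i<j}(u_iv_j-u_jv_i)^{q+1}$. \hfill$\Diamond$
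\end{example}

\begin{example}[Curves and cones]
Let $\ell>0$ and let $s$ be prime to $\ell$. The curve $(1:t:t^{s\ell}:t^{s\ell+1})$ is smooth and rational, and it lies on a smooth quadric. Its tangent lines form one ruling, and a general one has contact of order $\ell$ at $s$ points. Hence $\cH_X$ is the dual quadric, whereas $2p+2g-2=2s\ell$. Cones over this curve have the same invariants. So the exception at the end of Theorem~\ref{thm:main} occurs in every dimension. See \cite{Kaj} for more curves with $s>1$. \hfill$\Diamond$
\end{example}

\begin{example}[Null hypersurfaces]\label{ex:null}
Let $\omega$ be the alternating form polar to $Q$. The differential of \eqref{eq:null} is $A^2dQ$, so $T_x=x^\perp$ with respect to $\omega$. Thus the Gauss map is linear and $\mu_1=p$. For $L\in\cZ_i$, the point of tangency lies in the radical of $\omega|_L$. If $i$ is odd and $i<2a$, then the Pfaffian of $\omega|_L$ is a nonzero linear form in the Pl\"ucker coordinates of $L$, and so $\deg\cZ_i=1$. If the span $S$ of $X$ is smaller than $\PP^n$, apply this to $L\cap S$, whose Pl\"ucker coordinates are linear in those of $L$.

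Formula (a) would give $p/2$ instead of $1$. Every even $p$ occurs: take $a=2$, $A=x_0^{p/2-1}$ and $B=x_2^{p/2}$. \hfill$\Diamond$
\end{example}

\begin{example}[Prescribed exponents]
Let $\ell$ be odd and let $\eps_1\le\cdots\le\eps_d$ be any elements of $\{1,\ell,\ell^2,\ldots\}$. The closure of the graph $z=\sum u_j^{\eps_j+1}$ has $m=d$ and $s=1$, and its general contact scheme is \eqref{eq:type}. So all such sequences occur. \hfill$\Diamond$
\end{example}

Write $\PP^n=\PP(V)$, and write $\hat L\subset V$ for the cone over a linear space $L$. The variety
\[ N=\{(x,H): x\in X_\reg,\ T_x\subset H\} \]
is smooth and irreducible of dimension $n-1$, and its fiber over $H\in X^*$ is $F_H$. If $\hh,\hh^*$ are the two hyperplane classes, then by definition $\mu_i=[\overline N]\cdot\hh^{d-i}(\hh^*)^{n-1-d+i}$. Consider
\[ \Phi_i=\{(x,L,H):(x,H)\in N,\ x\in L\subset H,\ {\rm codim}\,L=d+1-i\}. \]
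This is a Grassmann bundle over $N$. Its dimension is one less than that of the Grassmannian of all $L$. The projection $\pi_i:\Phi_i\to\cZ_i$ is dominant, so $\cZ_i$ is irreducible. The next lemma collects standard facts; compare \cite{HK,Koh,Pie}.

\begin{lemma}\label{lem:polar}
The variety $\cZ_i$ is a hypersurface if and only if $i\le m$. In that case $\pi_i$ is generically finite and $\deg(\pi_i)\deg(\cZ_i)=\mu_i$. Moreover, $\cZ_m$ is the Chow hypersurface of $X^*$, and $\mu_1=2p+2g-2-\kappa$.
\end{lemma}

\begin{proof}
Fix a pencil $L_-\subset L\subset L_+$. The flags $x\in L\subset H$ with $L$ in the pencil map birationally onto $\{(x,H):x\in H,\ x\in L_+,\ L_-\subset H\}$. This has class $\hh^{d-i}(\hh^*)^{n-1-d+i}$ on the variety $\{x\in H\}$. By the projection formula, the push-forward of $[\overline{\Phi_i}]$ has degree $\mu_i$. The dimensions of $X$ and $X^*$ show that $\mu_0,\mu_m>0$ and that $\mu_i=0$ for $i>m$. For $0<i<m$, the Hodge inequalities for nef classes \cite[Section 1.6]{Laz}, which hold in any characteristic, give $\mu_i^m\ge\mu_0^{m-i}\mu_m^i>0$. Every $L\in\cZ_m$ lies in some $H\in X^*$. This condition defines the Chow hypersurface of $X^*$, which is irreducible and therefore equals $\cZ_m$.

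Let $\mathcal T\subset V\otimes\mathcal O$ be the bundle on the Nash blow-up of $X$ that extends the spaces $\hat T_x$. Then $\PP(\mathcal T^\perp)\to\overline N$ is birational, so $\mu_1=c_1(\mathcal T^*)\cdot\hh^{d-1}$. Let $C=X\cap\Lambda$, with $\Lambda$ general of codimension $d-1$. For a given point of the Nash blow-up, lying over $\Lambda$ imposes $d-1$ conditions on $\Lambda$, and non-surjectivity of $\mathcal T\to V/\hat\Lambda$ imposes two more. So this map is surjective everywhere on the normalization of $C$, and its kernel is the bundle of tangent lines of $C$. Hence $\mu_1$ is the degree of the moving part of the linear system spanned by the sections $x_a\,dx_b-x_b\,dx_a$ of $\Omega^1(2)$. This line bundle has degree $2p+2g-2$, and the base divisor has degree $\kappa$.
\end{proof}

It remains to compute $\deg(\pi_i)$. Let $(x,H)\in N$ be general, and let $f$ be a local equation of $H$ on $X$. Near $x$, the scheme $F_H$ is defined by $f$ and its partial derivatives. Its tangent space is the radical of the Hessian $(\partial_a\partial_bf(x))$.

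\begin{lemma}\label{lem:type}
For general $H\in X^*$ and general $\Lambda$ of codimension $d-m$, the scheme $F_H\cap\Lambda$ consists of $s$ copies of \eqref{eq:type}, and $r$ is the rank of the Hessian. If $i\le m$ and $\Lambda_i$ is a general space of codimension $d-i$ through $x$, then $F_H\cap\Lambda_i$ has length $\eps_1\cdots\eps_i$ at $x$.
\end{lemma}

\begin{proof}
The triples $(x,H,\Lambda)$ with $(x,H)\in N$ and $x\in\Lambda$ form an irreducible variety. Its map to the variety of pairs $(H,\Lambda)$ with $H\in X^*$ is dominant and generically finite, with fibers $F_H\cap\Lambda$. We use the following theorem of Rasala \cite{Ras}: if $K/K_0$ is a finite purely inseparable extension, then $K\otimes_{K_0}\overline{K_0}$ is a truncated polynomial algebra $\overline{K_0}[t_1,t_2,\ldots]/\langle t_1^{\eps_1},t_2^{\eps_2},\ldots\rangle$. Apply this to the inseparable part of our extension of function fields. It shows that the geometric generic fiber is a disjoint union of copies of one such scheme. By spreading out, so is the general fiber. The number of copies is $s$, and $\prod\eps_j$ is the inseparable degree.

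If the Hessian has rank $r'$, then the tangent space of $F_H\cap\Lambda$ at $x$ has dimension $(d-r')-(d-m)=m-r'$. So exactly $m-r'$ exponents exceed $1$. This gives \eqref{eq:type}, with $r=r'$.

To pass from $\Lambda$ to $\Lambda_i$, we divide the ring in \eqref{eq:type} by $m-i$ general elements of a vector space that generates its maximal ideal. If $i\le r$, the quotient is $k$. If $i>r$, these equations express $t_{i+1},\ldots,t_m$ as power series in $t_{r+1},\ldots,t_i$ without constant term. For $j>i$, the exponent $\eps_j$ is a power of $\ell$ with $\eps_j\ge\eps_i$. Hence the $\eps_j$th power of such a series lies in $\langle t_{r+1}^{\eps_{r+1}},\ldots,t_i^{\eps_i}\rangle$, and the quotient has length $\eps_1\cdots\eps_i$.
\end{proof}

If $\ell=2$ then $\partial_a\partial_a=0$, so the Hessian is alternating and $r$ is even. For a null hypersurface, the Hessian is the form induced by $\omega$ on $x^\perp/x$. Hence $m\ge r=2a-2\ge2$.

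\begin{lemma}\label{lem:q}
If the index $1$ is special then $q=2$. Otherwise $q=\eps_1$.
\end{lemma}

\begin{proof}
The order of $f$ at $x$ is $\eps$. If $r>0$ then $\eps=2$ and $\eps_1=1$, and the claim is clear. Let $r=0$, so that $q=\eps$. We claim that the leading form of $f$ has vanishing partial derivatives. For $\eps=2$ this is the statement $r=0$. For $\eps\ge3$, write $X$ formally as a graph $z=\varphi(u)$ in fixed affine coordinates. Since $x$ is general, the Hasse derivatives $D^\alpha\varphi$ with $|\alpha|=\eps-1$ vanish identically. So $(\alpha_j+1)D^{\alpha+e_j}\varphi=\partial_jD^\alpha\varphi=0$, which proves the claim. Thus $f$ has order $\eps$ on the smooth germ $X\cap\Lambda_1$, and its partial derivatives have order at least $\eps$. Lemma~\ref{lem:type} gives $\eps_1=\eps$.
\end{proof}

\section{The conormal line}

Fix $i\le m$ and a general point $(x,L,H)\in\Phi_i$. Represent $x$ by a vector and $H$ by a linear form $h$. We regard the Hessian as a symmetric bilinear form $\beta$ on $\hat T_x$ with $x$ in its radical. Put $W=\hat L\cap\hat T_x$. Then $W/x$ is a general $i$-dimensional subspace of $\hat T_x/x$, and $\hat L+\hat T_x=\hat H$.

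The tangent space of the Grassmannian at $L$ is ${\rm Hom}(\hat L,V/\hat L)$. So the conormal line of $\cZ_i$ at $L$ is spanned by a tensor $\nu\in\hat L\otimes\hat L^\perp$. Over $\mathbb{C}$ one has $\nu=x\otimes h$, which is the coisotropy of \cite[Section 4.3]{GKZ}. The following weaker statement holds over every field.

\begin{lemma}\label{lem:nu}
We have $\nu=z\otimes h-x\otimes\psi$, where $z$ lies in the radical of $\beta|_W$, and $\psi\in\hat L^\perp$ restricts to $\beta(z,\cdot)$ on $\hat T_x$. If $i$ is not special, then $\nu\in\hat L\otimes h$.
\end{lemma}

\begin{proof}
The tangent space to the cone over $N$ at $(x,h)$ consists of the pairs $(\xi,\eta)\in\hat T_x\times V^*$ with $\eta|_{\hat T_x}=-\beta(\xi,\cdot)$. Every such pair lifts to $\Phi_i$. Its lifts are the maps $\phi:\hat L\to V/\hat L$ with $\phi(x)=\xi$ mod $\hat L$ and $h\circ\phi=-\eta|_{\hat L}$. The tensor $\nu$ annihilates all these maps.

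Taking $(\xi,\eta)=0$ shows that $\nu=z\otimes h-x\otimes\psi$ for some $z\in\hat L$ and $\psi\in\hat L^\perp$. The remaining conditions read $\eta(z)+\psi(\xi)=0$. For $\xi=0$ they give $z\in\hat T_x$, and for arbitrary $\xi$ they then give $\psi(\xi)=\beta(z,\xi)$. Since $\psi$ vanishes on $W$, the vector $z$ lies in the radical of $\beta|_W$.

The image of $W$ in the nondegenerate space $\hat T_x/{\rm rad}\,\beta$ is a general subspace of dimension $\min(i,r)$. It is nondegenerate unless $i$ is special. So for non-special $i$ we get $z\in{\rm rad}\,\beta$. Then $\psi$ vanishes on $\hat L+\hat T_x=\hat H$, and it is a multiple of $h$.
\end{proof}

The tensor $\nu$ need not determine the point $x$. It is enough that it determines $H$.

\begin{proposition}\label{prop:rankone}
Suppose that $\nu\in\hat L\otimes h$ at the general point of $\Phi_i$. Then $\deg(\pi_i)=\eps_1\cdots\eps_i$ if $i<m$, and $\deg(\pi_i)=s\,\eps_1\cdots\eps_m$ if $i=m$.
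\end{proposition}

\begin{proof}
The conormal line depends rationally on $L\in\cZ_i$, and so does the second factor of this rank one tensor. Hence there is a rational map $\theta:\cZ_i\dashrightarrow X^*$ with $\theta(L)=H$ at general points of $\Phi_i$. Since $\Phi_i$ is reduced, $\theta\circ\pi_i$ equals the projection to $X^*$ as a morphism over an open subset of $\cZ_i$. Therefore the general fiber $\pi_i^{-1}(L)$ equals $F_H\cap L$ as a scheme.

Write $L=H\cap\Lambda_i$, where $\Lambda_i$ is general of codimension $d-i$ through $x$. If $i<m$, then the projection of $F_H$ from $x$ has dimension at most $d-m<d-i$, so $F_H\cap\Lambda_i$ is supported at $x$ alone. Both formulas now follow from Lemma~\ref{lem:type}.
\end{proof}

If $i=r=m$, then $\beta$ is nondegenerate on $W/x$, so $\nu$ is a multiple of $x\otimes h$ and $L$ determines $x$. We recover the classical fact that $r=m$ implies $s=1$.

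Special indices lead to a question about lines. Let $\mathcal P$ be the variety of pairs consisting of a smooth point of $X$ and a tangent line at that point. It has dimension $2d-1$. A \emph{bitangent correspondence} is an irreducible divisor $D\subset X\times X$ with two properties. First, a general $(x,y)\in D$ consists of distinct smooth points with $\overline{xy}\subset T_x\cap T_y$. Second, the maps $D\dashrightarrow\mathcal P$ given by $(x,\overline{xy})$ and by $(y,\overline{xy})$ are both dominant.

\begin{proposition}\label{prop:special}
If $i$ is special, then $\pi_i$ has inseparable degree $2$. If its separable degree exceeds $1$, then $X$ has a bitangent correspondence.
\end{proposition}

\begin{proof}
The radical of $\beta$ on $W/x$ is one-dimensional and not contained in ${\rm rad}\,\beta$. It defines a tangent line $\lambda$ at $x$. The isometry group of the alternating space $\hat T_x/x$ is transitive on the vectors outside the radical. So $(x,\lambda)$ is a general point of $\mathcal P$, and the quadratic part of $f$ is nonzero in the direction of $\lambda$.

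Write $L=H\cap\{l_1=\cdots=l_{d-i}=0\}$, and choose local coordinates $t_1,\ldots,t_i,l_1,\ldots,l_{d-i}$ on $X$ with $\partial/\partial t_i$ pointing along $\lambda$. The hyperplanes near $H$ that contain $L$ are $f+\sum c_jl_j$. The fiber $\pi_i^{-1}(L)$ is defined locally by
\[ l_j=0,\qquad c_j=-\partial f/\partial l_j,\qquad f=\partial f/\partial t_1=\cdots=\partial f/\partial t_i=0. \]
Inside $\{l=0\}$, the first $i-1$ partial derivatives cut out a smooth curve tangent to $\lambda$. On it, $f$ has order $2$ and $\partial f/\partial t_i$ has order at least $2$. So the fiber has length $2$ at this point, which proves the first claim.

If the vector $z$ of Lemma~\ref{lem:nu} were a multiple of $x$, then $\nu\in\hat L\otimes h$, and Proposition~\ref{prop:rankone} would give $\deg(\pi_i)=\eps_1\cdots\eps_i=1$. So $x$ and $z$ span $\hat\lambda$, and $\psi$ is not a multiple of $h$. Hence $\nu$ has rank two and its image is $\hat\lambda$. In particular, $\lambda$ depends only on $L$.

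If the separable degree exceeds $1$, then $\Phi_i\times_{\cZ_i}\Phi_i$ has a non-diagonal component that dominates $\cZ_i$, and hence both factors. Let $(x,L,H),(y,L,H')$ be its general point. We have $x\ne y$, because $L$ and $T_x$ span $H$, while $L$ and $T_y$ span $H'$. Both triples give the same line $\lambda$, and both $(x,\lambda)$ and $(y,\lambda)$ are general in $\mathcal P$. The closure $D$ of the set of these pairs $(x,y)$ thus has dimension at least $2d-1$. It is not $X\times X$, since $y\in T_x$ and $X$ is not linear.
\end{proof}

\section{Bitangent lines}

We now show that Example~\ref{ex:null} accounts for all bitangent correspondences that can arise in Proposition~\ref{prop:special}.

\begin{theorem}\label{thm:bitangent}
Suppose that $\ell=2$ and $r>0$. If $X$ has a bitangent correspondence $D$, then $X$ is a null hypersurface.
\end{theorem}

The next three lemmas assume these hypotheses. Throughout, $(x,y)$ is a general point of $D$, and $TD$ is the tangent space of $D$ at that point.

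\begin{lemma}\label{lem:const}
A rational map $\theta$ on $X$ that satisfies $\theta(x)=\theta(y)$ on $D$ is constant.
\end{lemma}

\begin{proof}
Otherwise we may take $\theta$ to be a non-constant regular function on an open subset of $X_\reg$. By comparing dimensions, $D$ contains $F\times F'$, where $F\ni x$ and $F'\ni y$ are components of a level set of $\theta$. The map $D\dashrightarrow\mathcal P$ is generically finite, so the lines from $x$ to $F'$ fill a dense subset of $T_x$. Thus $x$ and $F'$ span $T_x$.

If $F'$ alone spans $T_x$, then $T_{x'}=T_x$ for all $x'\in F$, because $F'\subset T_{x'}$. If not, then $F'$ is dense in a hyperplane of $T_x$. For $y'\in F'$, the space $T_{y'}$ contains this hyperplane and $x$, so $T_{y'}=T_x$. In both cases the Gauss map is constant on a divisor through a general point. Its image is then a curve, and $m=1$. This contradicts $m\ge r\ge2$.
\end{proof}

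We work in an affine chart and write $\vec T_x\subset k^n$ for the direction space of $T_x$. The second derivatives of a local parametrization define a symmetric bilinear map $b_x:\vec T_x\times\vec T_x\to k^n/\vec T_x$. This is the differential of the Gauss map. It is nonzero because $r>0$.

\begin{lemma}\label{lem:hyper}
The variety $X$ is a hypersurface in its linear span. Moreover, $TD$ contains $(y-x,0)$ and $(0,y-x)$.
\end{lemma}

\begin{proof}
Differentiating the conditions $y-x\in\vec T_x$ and $x-y\in\vec T_y$ along $(\xi,\eta)\in TD$ gives
\begin{equation}\label{eq:diff}
\eta\equiv b_x(\xi,y-x)\ \bmod\vec T_x,\qquad \xi\equiv b_y(\eta,x-y)\ \bmod\vec T_y .
\end{equation}
By Lemma~\ref{lem:const} we have $T_x\ne T_y$, so $U=\vec T_x\cap\vec T_y$ has dimension at most $d-1$. Since $TD$ is a hyperplane in $\vec T_x\oplus\vec T_y$, the vectors $\eta$ with $(0,\eta)\in TD$ form a space of dimension at least $d-1$. By \eqref{eq:diff} it lies in $U$, so it equals $U$. The same holds for the vectors $(\xi,0)$. This proves the second claim. It also shows that $TD$ contains some $(\xi,\eta)$ with $\xi,\eta\notin U$.

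By \eqref{eq:diff}, the image of $b_x(\cdot,y-x)$ is therefore the line $(\vec T_x+\vec T_y)/\vec T_x$. As $y-x$ is a general tangent direction, $b_x(\cdot,v)$ has rank one for general $v$. For general $v,v'$, the nonzero vector $b_x(v,v')$ spans the images of both $b_x(\cdot,v)$ and $b_x(\cdot,v')$. So this image is independent of $v$. Consequently the $(d+1)$-dimensional span of $T_x$ and $T_y$ is a rational function of $x$ alone, and by symmetry it is the same function of $y$. It is constant by Lemma~\ref{lem:const}, and it contains $X$.
\end{proof}

For surfaces, we shall obtain a matrix whose entries are squares, take square roots, and differentiate a second time.

\begin{lemma}\label{lem:surface}
If $X$ is a surface in $\PP^3$, then $\deg\cZ_1=1$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(u,v,z)$ such that $u,v$ is a separating transcendence basis of $K=k(X)$. Then $1,u,v,uv$ is a basis of $K$ over its subfield of squares, so
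\[ z=a_0^2+a_1^2u+a_2^2v+a_3^2uv\qquad\text{with } a_j\in K. \]
Here $a_3^2=\partial_u\partial_vz\ne0$ because $r>0$. Put
\[ R=\begin{pmatrix}a_3v&a_0&a_1\\a_0&a_3u&a_2\\a_1&a_2&a_3\end{pmatrix}, \]
and let $M$ be obtained from $R$ by squaring each entry. Then $dM=0$, and a direct check gives
\begin{equation}\label{eq:M}
d(vz,\,uz,\,z)^t\,=\,M\cdot d(u,\,v,\,uv)^t .
\end{equation}
In characteristic $2$, the derivatives of $u,v,z,uv,uz,vz$ along a line are constant on that line. They are its six Pl\"ucker coordinates.

\smallskip\noindent\emph{Step 1: $R(x)+R(y)$ has rank one.}
Write $x=(u,v,z)$ and $y=(u',v',z')$. Evaluate \eqref{eq:M} on the tangent vector $y-x$, once at $x$ and once at $y$. We obtain
\[ \bigl(M(x)+M(y)\bigr)P=0,\qquad P=(u+u',\ v+v',\ uv'+u'v)^t. \]
We have $(P_1,P_2)\ne0$, since $u,v$ are local coordinates at $x$. As $dM=0$, the derivative of $P$ along any vector in $TD$ lies in the same kernel. Now $P_2u+P_1v+P_3=P_2u'+P_1v'+P_3=0$ identically. So a vector along which $dP$ is proportional to $P$ satisfies $P_2\,du+P_1\,dv=P_2\,du'+P_1\,dv'=0$. Such vectors form a space of dimension at most $2$, while $\dim TD=3$. Hence $M(x)+M(y)$ has rank at most one, and so does $R(x)+R(y)$. The rank is not zero, because the diagonal of $R$ determines $(u,v)$.

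\smallskip\noindent\emph{Step 2: $\partial_uR$ and $\partial_vR$ have a common kernel.}
Let $\Pi\subset k^3$ be the kernel of $R(x)+R(y)$. The derivative of a family of symmetric matrices of constant rank vanishes, as a bilinear form, on the kernel. We differentiate along $(y-x,0)\in TD$, and we find that the plane $\Pi$ is totally isotropic for $\partial_{y-x}R(x)$. So this matrix is singular. Since $y-x$ is a general direction, the pencil $R'=\sigma\,\partial_uR(x)+\tau\,\partial_vR(x)$ is singular for all $\sigma,\tau$.

Put $a'=\sigma\partial_ua_3+\tau\partial_va_3$. The diagonal of $R'$ is $(a'v+a_3\tau,\ a'u+a_3\sigma,\ a')$. In the basis $(1,0,\sqrt v)$, $(0,1,\sqrt u)$, $(0,0,1)$ of $k^3$, the first two diagonal entries of the form $R'$ become $a_3\tau$ and $a_3\sigma$. Its leading $2\times2$ minor is thus $a_3^2\sigma\tau$ plus the square of a linear form. This is not a square in $k[\sigma,\tau]$. In particular, $R'$ has rank two over $k(\sigma,\tau)$.

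The adjugate of $R'$ is therefore $c\,ww^t$, where $w$ is a primitive homogeneous vector spanning the kernel and $c$ is a binary form, with $\deg c+2\deg w=2$. If $\deg w=1$, then $c$ is a scalar and all principal $2\times2$ minors are squares, in every basis. Hence $\deg w=0$. The common kernel defines a rational map $w:X\dashrightarrow\PP^2$, which we represent by a vector over $K$.

\smallskip\noindent\emph{Step 3: $w$ and $Rw$ are constant.}
A totally isotropic plane for a form of rank two on $k^3$ contains the kernel of that form. So $w(x)\in\Pi$, that is,
\begin{equation}\label{eq:w}
\bigl(R(x)+R(y)\bigr)w(x)=0\qquad\text{on } D.
\end{equation}
Differentiating along $(0,y-x)\in TD$ gives $\partial_{y-x}R(y)\cdot w(x)=0$. The direction $y-x$ is also general at $y$, so $w(x)=w(y)$ in $\PP^2$. By Lemma~\ref{lem:const}, we may take $w$ to be a constant vector. Then $Rw$ is constant as well, by \eqref{eq:w} and the same lemma.

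Squaring all entries yields constant vectors $w'\ne0$ and $w''$ with $Mw'=w''$. Since $M$ is symmetric, \eqref{eq:M} gives $w'\cdot d(vz,uz,z)=w''\cdot d(u,v,uv)$. This is a nontrivial linear relation among the Pl\"ucker coordinates of the tangent lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bitangent}]
By Lemma~\ref{lem:hyper} we may assume $n=d+1$. Then $\Phi_1=\mathcal P$, and the separable degree $s_1\ge2$ of $\pi_1$ is the number of smooth points at which a general tangent line is tangent. Let $X'$ be the section of $X$ by a general $\PP^3$. Its Hessian rank is $2$. A general pointed tangent line of $X'$ is general for $X$, so $X'$ has the same $s_1$. It also has the same $\mu_1$. Proposition~\ref{prop:special} and Lemma~\ref{lem:surface}, applied to $X'$, give $\mu_1=2s_1$. Therefore $\deg\cZ_1=1$ for $X$ too.

So there is a nonzero alternating form $\omega$ with $T_x=x^\perp$ for general $x\in X$. Its rank is $r+2\ge4$. Choose coordinates in which $\omega$ is polar to the quadric $Q$ of \eqref{eq:null}, and let $f$ now denote the homogeneous equation of $X$. The $2$-form $df\wedge dQ$ has coefficients of degree $p$ that vanish on $X$. It thus equals $f\cdot\Omega$ for a constant $2$-form $\Omega$, and $\Omega\wedge dQ=0$. The values of $dQ$ include four independent covectors, so $\Omega=0$.

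The coefficients of $dQ$ are coprime, so $df\wedge dQ=0$ implies $df=G\,dQ$ for a polynomial $G$. Then $dG\wedge dQ=0$, and likewise $dG=G_1\,dQ$. But $0=\partial_0\partial_0f=\partial_0(Gx_1)=G_1x_1^2$. Hence $dG=0$, and $G=A^2$. Finally $d(f+QA^2)=0$, so $f=QA^2+B^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
By Lemma~\ref{lem:polar}, only the degrees remain to be found. For non-special $i$, which includes $i=m$, they follow from Lemma~\ref{lem:nu} and Proposition~\ref{prop:rankone}. For special $i$, Proposition~\ref{prop:special} and Theorem~\ref{thm:bitangent} give $\deg(\pi_i)=2$ unless $X$ is a null hypersurface. That case is Example~\ref{ex:null}.
\end{proof}

\section{Regularity in codimension one}

We return to the varieties considered in \cite{Stu}. For these, case (b) of Theorem~\ref{thm:main} reduces to curves. We need two facts about a smooth curve $C$ of degree $p\ge2$ and genus $g$. The first is Samuel's theorem \cite[Theorem IV.3.9]{Har}: if all tangent lines of $C$ pass through one point, then $C$ is a conic and $\ell=2$.

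The second is Kaji's theorem \cite{Kaj} on the genus of the Gauss image. We recall the computation, since we need it again. Let $E$ be the normalization of the Gauss image of $C$, and let $e$ be the degree of $C\to E$. The curve $C$ embeds in the ruled surface $\Sigma\to E$ whose fibers are its tangent lines. Let $\hh$ be the hyperplane class on $\Sigma$, let $\ff$ be the class of a fiber, and put $\delta=\hh^2$. From $C\cdot\hh=p$ and $C\cdot\ff=e$ we get $C\equiv e\hh+(p-e\delta)\ff$. Moreover,
\begin{equation}\label{eq:self}
e\delta=2p+2g-2,\qquad\text{and hence}\qquad C^2=e(2-2g).
\end{equation}
Since $K_\Sigma\equiv-2\hh+(\delta+2g(E)-2)\ff$, adjunction gives $g(E)=g$. If $g\ge2$, then $C\to E$ is therefore purely inseparable.

\begin{proposition}\label{prop:cone}
If $X$ is regular in codimension $1$, $d\ge2$ and $m=1$, then $X$ is a cone over a smooth curve.
\end{proposition}

\begin{proof}
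First let $d=2$. A general hyperplane section of $X$ is smooth. We claim that the Gauss image of $X$ is a curve. The variety $X^*$ has dimension $n-2$ and is swept out by the $(n-3)$-planes $T_x^\perp$. If these formed a two-dimensional family, then those through a general point would fill $X^*$. So $X^*$ would be linear, and all $T_x$ would contain a fixed line. By Samuel's theorem, $X$ would be a quadric in a $\PP^3$. But there the planes through a line form only a pencil. This proves the claim.

Let $\gamma:X_\reg\to E$ be the map to the normalization of the Gauss image. Next we claim that some singular point $v$ lies on all tangent planes. Otherwise a general tangent plane misses the finite singular locus, so a general fiber of $\gamma$ is complete. A reduced component $F$ of that fiber has $F^2\le0$. The Pl\"ucker class pulls back to $K_X+3\hh$, so $K_X\cdot F=-3\deg F$. Adjunction gives $2p_a(F)-2\le-3$, which is absurd.

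Suppose that $X$ is not a cone with vertex $v$. Then $p\ge3$. Let $\rho$ be the projection from $v$. It maps each general hyperplane section $C$ isomorphically onto a curve whose tangent lines are the lines $\rho(T_x)$. So all these curves have the same ruled surface $\Sigma\to E$. Their embeddings into $\Sigma$ are restrictions of one dominant map
\[ j=(\gamma,\rho):X_\reg\to\Sigma. \]
At a general point $x$, the direction $v-x$ is killed by $d\rho$. It is also killed by $d\gamma$. Indeed, differentiating $v-x\in\vec T_x$ gives $b_x(\cdot,v-x)=0$, and $b_x$ is symmetric. Thus $dj$ has rank one. For two general hyperplane sections $C$ and $C'$, the distinct curves $j(C)$ and $j(C')$ are therefore tangent at the images of the $p$ points of $C\cap C'$. They are numerically equivalent, so \eqref{eq:self} gives $e(2-2g)\ge2p$. This forces $g=0$, $e\ge p$ and $\delta=1$. Then the tangent lines of $C$ form a pencil, contradicting Samuel's theorem. So $X$ is a cone.

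Now let $d>2$, and let $\Lambda$ be general of codimension $d-2$. The surface $X\cap\Lambda$ is regular in codimension $1$, and its general contact scheme contains the curve $F_H\cap\Lambda$. So it is a cone, with vertex in the singular locus of $X$. Hence that locus has a component $S$ of dimension $d-2$ such that $X\cap\Lambda$ is a cone with vertex $v$ for general $v\in S$ and general $\Lambda\ni v$. These sections cover a dense subset of $X$, so $v$ is a vertex of $X$. The vertices form a linear space containing $S$. Thus $X$ is a cone over its general curve section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a)--(c) follow from Theorem~\ref{thm:higher} and Lemmas \ref{lem:polar} and~\ref{lem:q}. Let $X$ be regular in codimension $1$, so that $\kappa=0$. A null hypersurface is singular along $A=B=0$. It can thus occur only with $p=2$, and then $(2p+2g-2)/q=1$ is correct.

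There remains the case $m=1$. Passing to a cone does not change $s$. By Proposition~\ref{prop:cone}, it suffices to show that $s=1$ for a smooth curve $C$ of genus $g\ge2$. By Kaji's theorem, $T_y\ne T_x$ for general $x\in C$ and all $y\ne x$. This settles plane curves. If $C$ is not planar and $s>1$, then the proper subspaces $(T_x+T_y)^\perp$, for $y\ne x$, cover a dense subset of $T_x^\perp$. Infinitely many of them must have codimension one. So $T_x$ meets infinitely many tangent lines, and hence all of them. Lines that meet pairwise are coplanar or concurrent, and this contradicts Samuel's theorem.
\end{proof}

We close with a consequence for varieties over $\mathbb{Q}$. As in \cite{Stu}, scale $\Hu_X$ to have coprime integer coefficients in Stiefel coordinates. Let $X_\ell$ be the geometric fiber, over a prime $\ell$, of the closure of $X$ in $\PP^n_{\mathbb{Z}}$. Call $\ell$ \emph{good} if $X_\ell$ is integral and regular in codimension $1$.

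\begin{corollary}
Let $X$ be defined over $\mathbb{Q}$ and regular in codimension $1$, and let $\ell$ be a good prime. Up to a scalar, the reduction of $\Hu_X$ modulo $\ell$ is $(\Hu_{X_\ell})^e$. Here $e=qs$ if $X_\ell$ is a curve or a cone over a curve, and $e=q$ otherwise, with $q$ and $s$ the invariants of $X_\ell$. In particular, $\Hu_X$ stays absolutely irreducible modulo every good prime that does not divide $2p+2g-2$, and it is a square modulo $2$ if $2$ is good.
\end{corollary}

\begin{proof}
In the Grassmannian over $\mathbb{Z}$, the spaces that meet the corresponding fiber only at smooth points, and transversally, form an open set. It misses $\cH_X$, and hence its closure, which is the zero set of the primitive polynomial $\Hu_X$. In characteristic $\ell$, the only hypersurface in the complement of this open set is $\cH_{X_\ell}$. So the reduction is a scalar times a power $(\Hu_{X_\ell})^e$.

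A general curve section of $X_\ell$ is smooth and lifts to one of $X$, so both varieties have the same $p$ and $g$. Comparing degrees with Theorem~\ref{thm:main} and Proposition~\ref{prop:cone} gives the value of $e$, which divides $2p+2g-2$. If $q>1$, then $\ell$ divides $q$ by Lemma~\ref{lem:q}. This always happens for $\ell=2$. If $q=1$, then $e=1$, because $m=1$ then implies $r=m$ and $s=1$.
\end{proof}

For instance, the Hurwitz form of the Fermat quartic surface has degree $12$. It is absolutely irreducible modulo every prime $\ell\ge5$. Modulo $3$ it is, up to sign, the cube of the quartic in Example~\ref{ex:fermat}.

\end{document}
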